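\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,cite}
\newcommand{\Avg}[1]{\left\langle #1\right\rangle}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\En}{\mathcal{E}}

\title{The exact mass of simple and higher-order networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mass of a network has been defined through a gap equation, obtained in the Hartree approximation of a Nambu--Jona-Lasinio model for the topological Dirac field. The equation has two versions, one for each parity of the Betti numbers. We study the quantum theory without approximation and prove that its vacuum selects the larger of the two masses, $M$. Consider any weighted network or simplicial complex with $N$ simplices, at any coupling $g$, and let $\beta$ be the larger of its even and odd Betti sums. We show that the exact fermion gap $\Delta$ satisfies $|\Delta^{3/2}-M^{3/2}|\le Cg^{3/2}/\sqrt{N\beta}$, with an absolute constant $C$. The same bound holds for the exact condensate and for the mass in the exact one-fermion dispersion relation. No assumption is made on the spectrum, the critical region is included, and a single harmonic mode suffices. For $\Delta$, both the rate and the power $3/2$ are optimal. Finally, we prove that at fixed coupling the full many-body spectrum has a size-independent gap if and only if $\beta$ is extensive.
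\end{abstract}

\section{Introduction}

The topological Dirac operator couples signals defined on the nodes, links and higher simplices of a network. It underlies a discrete Dirac equation \cite{B21} and is now used in signal processing and in the study of synchronization \cite{Wang,Zaid}. Starting from this operator, Bianconi \cite{B23} formulated a version of the Nambu--Jona-Lasinio model \cite{NJL} on arbitrary networks and simplicial complexes. In the Hartree approximation the massless field acquires a mass, which solves a gap equation whose bare mass is proportional to a Betti number. Depending on a sign convention one obtains a mass $M_0$ from the even Betti numbers or a mass $M_1$ from the odd ones. A different, Higgs-like mechanism on graphs has since been proposed in Ref.~\cite{KA}.

The Hartree calculation does not establish that either mass is an excitation energy of the quantum theory, and it does not choose between them. The first point is delicate. On a tree with $N$ nodes and links the bare mass is of order $1/N$, so the phase of the condensate is very weakly pinned. Moreover, complex networks can have arbitrary Dirac spectra, with many eigenvalues close to zero.

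In this work we settle both points. We show that the two masses belong to one Hamiltonian, whose vacuum selects $M=\max(M_0,M_1)$. We then consider three exact quantities: the condensate $m$, the fermion gap $\Delta$, and the masses $\mu_k$ entering the one-fermion energies. Our main result is
\begin{equation}
\left|\mathcal M^{3/2}-M^{3/2}\right|\le C\,\frac{g^{3/2}}{\sqrt{N\beta}}\qquad\text{for }\mathcal M=m,\ \Delta,\ \mu_k .
\label{main}
\end{equation}
Here $N$ is the number of simplices, $g>0$ is the coupling, $\beta$ is the larger of the even and odd Betti sums, and $C$ is an absolute constant. For $\Delta$ we show that neither the rate nor the power $3/2$ can be improved. We also show that the gap $\Omega$ of the entire many-body spectrum obeys
\begin{equation}
\frac g2\,\frac{\beta}{N}\le\Omega\le 23\,g\left(\frac{\beta}{N}\right)^{1/3}.
\label{dich}
\end{equation}

The closest earlier results concern the reduced BCS Hamiltonian, to which our model is related by Anderson's pseudospins \cite{Anderson}. The thermodynamic exactness of BCS theory is classical \cite{Bog,DP}, and Hainzl and Panza \cite{HP} recently bounded the error in the ground-state energy by a volume-independent constant. Such a bound does not determine the mass, which is itself of order one, or the response to a source of order $1/N$. Richardson's exact solution and its large-size expansion \cite{RS,Roman} use a $U(1)$ symmetry that the harmonic modes break. Gaps of mean-field spin systems have been computed in the permutation-symmetric case \cite{MW,Tsuda}, which here would require all nonzero Laplacian eigenvalues to coincide. Rigorous chiral order is also known for local Gross--Neveu models on regular lattices \cite{FG}, which is a different setting.

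Our derivation uses two results from the literature. The first is the quantum Lee--Yang theorem of Suzuki and Fisher \cite{SF,Wong}. The second, needed only for the lower bound in Eq.~\eqref{dich}, is the gap bound of Bravyi, Gosset, Liu and Wong \cite{BGLW} (see also Ref.~\cite{RT}). We also borrow two standard ideas: deriving inequalities from Lee--Yang zeros \cite{Newman}, and bounding fluctuations by a susceptibility and a double commutator \cite{DLS,PS}. The new step is to combine these with single-mode estimates to obtain a gap equation whose remainder is controlled uniformly in the spectrum and the coupling.

In Sec.~\ref{sec:simple} we derive Eqs.~\eqref{main} and \eqref{dich} for networks and show that the rate is optimal. In Sec.~\ref{sec:higher} we extend them to simplicial complexes and show that the power $3/2$ is optimal. Section~\ref{sec:concl} contains our conclusions.

\section{The exact mass of simple networks}
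\label{sec:simple}

In this Section we reduce the field theory to a family of spin systems, bound their quantum fluctuations, and use these bounds to relate the gap equation to the exact spectrum.

\subsection{Simple networks and the topological Dirac operator}

Consider a finite network with $N_0$ nodes and $N_1\ge1$ links, carrying arbitrary positive weights, and put $N=N_0+N_1$. Denoting by $\mathbf B$ its weighted coboundary matrix, we have \cite{B23}
\begin{equation}
\mathbf D=\begin{pmatrix}0&\mathbf B^\top\\ \mathbf B&0\end{pmatrix},\qquad
\bm\gamma_0=\epsilon\begin{pmatrix}\mathbf I&0\\0&-\mathbf I\end{pmatrix},\qquad
\bm\gamma_5=\operatorname{sgn}\mathbf D,
\end{equation}
where $\epsilon=\pm1$ and $\bm\gamma_5$ vanishes on $\ker\mathbf D$. Since $\bm\gamma_0$ anticommutes with $\mathbf D$, the nonzero eigenvalues form $n$ pairs $\pm\lambda_k$ with $\lambda_k>0$. The kernel is spanned by $\beta_0\ge1$ harmonic modes on the nodes and $\beta_1$ harmonic modes on the links. Thus $N=2n+\beta_0+\beta_1$, and we set $\beta=\max(\beta_0,\beta_1)$.

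For real $q>0$, let $M(q)$ be the positive solution of
\begin{equation}
M(q)=\frac gN\left[q+\sum_{k=1}^n\frac{M(q)}{\sqrt{\lambda_k^2+M(q)^2}}\right].
\label{gapeq}
\end{equation}
Dividing by $M(q)$ shows that this solution exists, is unique and increases with $q$. The masses of Ref.~\cite{B23} are $M_0=M(\beta_0)$ and $M_1=M(\beta_1)$, with $M(0)$ understood as a limit. We write $M=M(\beta)$ for the larger one.

\subsection{The interacting field theory and its vacuum}

Let $\bm\psi$ be the vector of $N$ canonical fermion annihilation operators. The action of Ref.~\cite{B23} has the interaction $(g/2N)[(\bar{\bm\psi}\bm\psi)^2-(\bar{\bm\psi}\bm\gamma_5\bm\psi)^2]$, with $\bar{\bm\psi}=\bm\psi^\dagger\bm\gamma_0$. The corresponding Hamiltonian on Fock space is
\begin{equation}
\mathcal H=\bm\psi^\dagger\mathbf D\bm\psi-\frac g{2N}\left(\sigma^2+\pi^2\right),\qquad
\sigma=\bm\psi^\dagger\bm\gamma_0\bm\psi,\qquad
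\pi=\ii\,\bm\psi^\dagger\bm\gamma_5\bm\gamma_0\bm\psi .
\label{Ham}
\end{equation}
Products are taken in the order written. Normal ordering would add conserved number operators and change each one-fermion energy by at most $g/N$.

Reversing $\epsilon$ reverses both $\sigma$ and $\pi$, so $\mathcal H$ does not depend on $\epsilon$, and we set $\epsilon=1$. \emph{In all derivations we measure energies, including the $\lambda_k$, in units of $g/N$.} In these units the right-hand side of Eq.~\eqref{main} is $CN/\sqrt\beta$.

Choose orthonormal eigenvectors $\mathbf r_k$ of $\mathbf D$ with eigenvalues $\lambda_k$. Let $R_k$ and $L_k$ annihilate the modes $\mathbf r_k$ and $\bm\gamma_0\mathbf r_k$, and define
\begin{equation}
X_k=L_k^\dagger R_k+R_k^\dagger L_k,\quad
Y_k=\ii(R_k^\dagger L_k-L_k^\dagger R_k),\quad
Z_k=L_k^\dagger L_k-R_k^\dagger R_k .
\end{equation}
These operators are Pauli matrices if the pair $k$ holds one fermion, and they vanish if it holds zero or two. Writing $X,Y,Z$ for their sums over $k$, we have
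\begin{equation}
\bm\psi^\dagger\mathbf D\bm\psi=-\sum_k\lambda_kZ_k,\qquad \sigma=Q+X,\qquad \pi=Y .
\end{equation}
Here $Q\in\{-\beta_1,\dots,\beta_0\}$ is the number of fermions in harmonic node modes minus the number in harmonic link modes.

The occupation of each pair and of each harmonic mode is conserved. Fix these occupations and let $A$ be the set of singly occupied pairs. A half-turn of the spins about the $z$ axis changes the relative sign of $Q$ and $X$. Hence in this sector $\mathcal H$ is unitarily equivalent to
\begin{equation}
H_A(q)=-\sum_{k\in A}\lambda_kZ_k-\tfrac12(\sigma^2+\pi^2),\qquad \sigma=q+X,\quad \pi=Y,
\label{spin}
\end{equation}
with $q=|Q|$. We allow $q$ to be real and denote the lowest eigenvalue by $-f_A(q)$. The index $A$ is omitted when it contains all pairs. Expanding the squares gives
\begin{equation}
H(q)=H'-qX-\frac{q^2}2-n,\qquad H'=-\sum_k\lambda_kZ_k-\sum_{j<k}(X_jX_k+Y_jY_k).
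\label{expanded}
\end{equation}

For $q>0$ the off-diagonal elements in the $Z$ basis are non-positive and connect all configurations. By the Perron--Frobenius theorem the ground state $\Psi$ is unique and has positive components. Brackets denote averages in $\Psi$. In particular $x_k=\Avg{X_k}\ge0$ and $\Avg{Y_k}=0$. The convex function $f$ is analytic for $q>0$, and
\begin{equation}
m(q):=\Avg{\sigma}=f'(q),\qquad q\le m(q)\le q+n .
\label{HF}
\end{equation}
The same statements hold for every $A$.

To single out the spin $k$, put $\sigma_k=\sigma-X_k$ and $\pi_k=\pi-Y_k$. Then
\begin{equation}
H=H^{(k)}-1-\lambda_kZ_k-\sigma_kX_k-\pi_kY_k ,
\label{cavity}
\end{equation}
where the superscript $(k)$ refers to the system without this spin. As a trial state, take the ground state of $H^{(k)}$ with the spin $k$ pointing along $(m^{(k)},0,\lambda_k)$. This gives
\begin{equation}
f(q)-f^{(k)}(q)\ge 1+\sqrt{\lambda_k^2+m^{(k)}(q)^2}.
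\label{add}
\end{equation}

By Eqs.~\eqref{HF} and \eqref{add}, the energy strictly decreases when $|Q|$ increases or $A$ is enlarged. Therefore \emph{in the vacuum every pair is singly occupied and $|Q|=\beta$}. If $\beta_0\ne\beta_1$ the vacuum is unique: the larger family of harmonic modes is filled and the other is empty. If $\beta_0=\beta_1$ there are exactly two vacua, with the same fermion number $n+\beta$. The smaller Hartree mass corresponds to filling the smaller family instead, which gives an excited state.

We can now define the exact quantities in Eq.~\eqref{main}.
\begin{itemize}
\item The \emph{condensate} $m=m(\beta)$ is the vacuum value of $(g/N)|\Avg{\bar{\bm\psi}\bm\psi}|$.
\item The \emph{fermion gap} $\Delta$ is the lowest excitation energy among states whose fermion number differs from that of the vacuum.
\item Adding a fermion to the pair $k$, or removing one from it, costs at least $\Delta_k=f(\beta)-f^{(k)}(\beta)$, and this value is attained. By Eq.~\eqref{add} we can define $\mu_k>0$ through
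\begin{equation}
\Delta_k=\frac gN+\sqrt{\lambda_k^2+\mu_k^2}.
\label{disp}
\end{equation}
\end{itemize}
Removing a harmonic fermion costs $\Delta_h=f(\beta)-f(\beta-1)$. Every sector that does not contain a vacuum has $|Q|\le\beta-1$ or misses some pair from $A$. Consequently
\begin{equation}
\Delta=\min\{\Delta_h,\Delta_1,\dots,\Delta_n\},\qquad \Delta_h=\int_{\beta-1}^{\beta}m(q)\,dq .
\label{Delta}
\end{equation}

\subsection{Quantum fluctuations of the condensate}
\label{sec:fluct}

In this subsection and the next we study $H(q)$ assuming only that $\lambda_k\ge0$, $n\le N$, $N\ge1$ and $0<q\le N$. Here $m$ and $M$ stand for $m(q)$ and $M(q)$, and both lie in $[q,2N]$. For Hermitian operators we write $\delta O=O-\Avg O$ and $\Cov(O,O')=\mathrm{Re}\Avg{\delta O\,\delta O'}$. We also put
\begin{equation}
K=H+f,\qquad \En(O)=\Avg{OKO}=\tfrac12\Avg{[O,[H,O]]},\qquad \eta=\frac N{\sqrt q}.
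\end{equation}
Our aim is to bound the total fluctuation $V=\Avg{(\delta\sigma)^2}+\Avg{\pi^2}$.

\paragraph{Susceptibilities.}
From $[H,Z]=2\ii q\pi$ we get $K\,\delta Z\,\Psi=2\ii q\,\pi\Psi$. Since $\Psi$ is real and $[Y,Z]=2\ii X$, we also have $\Avg{\pi\,\delta Z}=\ii\Avg X$. With $K$ inverted on the orthogonal complement of $\Psi$, this yields the Ward identity
\begin{equation}
\Avg{\pi K^{-1}\pi}=\frac{\Avg X}{2q}.
\label{ward}
\end{equation}

For $\sigma$ we use the Suzuki--Fisher theorem \cite{SF} (see also Ref.~\cite{Wong}). Applied to $H'$, it states that for arbitrary real $\lambda_k$ and $\tau>0$, all zeros of $\Xi(h)=\mathrm{Tr}\,e^{-\tau(H'-hX)}$ are purely imaginary. The function $\Xi$ is even and entire of exponential type, so $\Xi(h)=\Xi(0)\prod_j(1+h^2/y_j^2)$ with real $y_j$. Hence $\ln\Xi$ is concave as a function of $h^2$.

Letting $\tau\to\infty$, we find that $f(q)-q^2/2$ is concave in $q^2$. Equivalently, $\Avg X/q$ is non-increasing. Second-order perturbation theory then gives
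\begin{equation}
\Avg{\delta\sigma K^{-1}\delta\sigma}=\frac12\frac{d\Avg X}{dq}\le\frac{\Avg X}{2q}.
\end{equation}
Since $\Avg X\le m$, the Cauchy--Schwarz inequality implies that for every Hermitian $O$
\begin{equation}
\Cov(\sigma,O)^2\le\frac m{2q}\,\En(O),\qquad \Cov(\pi,O)^2\le\frac m{2q}\,\En(O).
\label{IR}
\end{equation}

\paragraph{A single spin.}
Define $E_k=\sqrt{\lambda_k^2+m^2}$, $c_k=\lambda_k/E_k$ and $s_k=m/E_k$. We rotate the spin $k$ towards its mean field:
\begin{equation}
Z_k'=c_kZ_k+s_kX_k,\qquad X_k'=c_kX_k-s_kZ_k,\qquad a_k=\tfrac12(X_k'+\ii Y_k).
\end{equation}
The operator $P_k=a_k^\dagger a_k=(1-Z_k')/2$ projects on the misaligned state, whose probability is $\nu_k=\Avg{P_k}$. With $U_k=\sigma_k-m$, Eq.~\eqref{cavity} becomes
\begin{equation}
H=H^{(k)}-1-E_kZ_k'-U_kX_k-\pi_kY_k .
\label{cavity2}
\end{equation}
Put $u_k=\|U_k\Psi\|$ and $p_k=\|\pi_k\Psi\|$. Because $U_k=\delta\sigma-X_k$ and $\pi_k=\pi-Y_k$, the triangle inequality gives
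\begin{equation}
\sqrt{u_k^2+p_k^2}\le v:=\sqrt V+\sqrt2,\qquad v^2\le2V+4 .
\end{equation}

From Eq.~\eqref{cavity2} we compute
\begin{equation}
[H,a_k]=-2(E_k+s_kU_k)a_k+(c_kU_k+\ii\pi_k)Z_k' .
\end{equation}
Since $\Psi$ is the ground state, $\Avg{a_k^\dagger[H,a_k]}=\Avg{a_k^\dagger Ka_k}\ge0$. Using $a_k^\dagger Z_k'=a_k^\dagger$ and $\|a_k\Psi\|=\|P_k\Psi\|=\sqrt{\nu_k}$, we obtain
\begin{equation}
2E_k\nu_k\le\left[(2s_k+c_k)u_k+p_k\right]\sqrt{\nu_k}\le\sqrt6\,v\sqrt{\nu_k},
\qquad\text{so}\qquad \nu_k\le\frac{3v^2}{2E_k^2}.
\label{nu}
\end{equation}

Next let $T_k=\Avg{U_k(X_k-s_k)+\pi_kY_k}$. We have $X_k-s_k=-2s_kP_k+c_k(a_k+a_k^\dagger)$ and $Y_k=\ii(a_k^\dagger-a_k)$. Therefore
\begin{equation}
|T_k|\le2\left[(s_k+c_k)u_k+p_k\right]\sqrt{\nu_k}\le\sqrt{12}\,v\sqrt{\nu_k}\le\min\left\{\frac{5v^2}{E_k},\,4v\right\}.
\label{T}
\end{equation}

\paragraph{The total fluctuation.}
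We write $V=\sum_k[\Cov(\sigma,X_k)+\Cov(\pi,Y_k)]$ and split the sum at $\lambda_k=20N$. Using $\delta\sigma=U_k+X_k$, the $k$th term equals $2-s_kx_k+T_k$. By Eq.~\eqref{T}, the terms with $\lambda_k>20N$ contribute at most
\begin{equation}
2N+\frac{v^2}4\le2N+1+\frac V2 .
\end{equation}

The remaining terms add up to $\Cov(\sigma,O_X)+\Cov(\pi,O_Y)$, where $O_X$ and $O_Y$ are the sums of $X_k$ and $Y_k$ over $\lambda_k\le20N$. For either operator, the double commutator with a one-spin Pauli matrix has norm at most $4$, and that with a two-spin product has norm at most $16$. The terms $\lambda_kZ_k$ with $\lambda_k>20N$ commute with it, and so do at least half of the $n(n-1)$ two-spin products in $H'$. Thus
\begin{equation}
\En(O_X),\ \En(O_Y)\le\tfrac12\left(80N^2+4N^2+8N^2\right)=46N^2 .
\end{equation}
By Eq.~\eqref{IR} these terms contribute at most $10N\sqrt{m/q}=10\eta\sqrt m$. Since $\eta\sqrt m\ge N\ge1$, we conclude that
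\begin{equation}
V\le26\,\eta\sqrt m,\qquad v^2\le56\,\eta\sqrt m .
\label{V}
\end{equation}
These bounds do not depend on the Dirac spectrum.

\subsection{The exact condensate and the gap equation}

We now derive an exact gap equation. The identity $\Avg{[H,Y_k]}=0$, together with $\{X_k,Z_k\}=0$, gives
\begin{equation}
\lambda_kx_k=\Avg{\sigma_kZ_k}=m\Avg{Z_k}+\Cov(\sigma,Z_k).
\label{virial}
\end{equation}
Hence $E_k\Avg{X_k'}=\Cov(\sigma,Z_k)$. Summing $x_k=s_k(1-2\nu_k)+c_k\Avg{X_k'}$ over $k$, we obtain
\begin{equation}
m=q+\sum_k\frac m{\sqrt{\lambda_k^2+m^2}}-2\sum_ks_k\nu_k+\Cov(\sigma,W),
\label{exact}
\end{equation}
where $W=\sum_kw_kZ_k$ and $w_k=\lambda_k/E_k^2\in[0,1/E_k]$. The Hartree equation~\eqref{gapeq} is obtained by dropping the last two terms. The first of them is controlled by Eq.~\eqref{nu}, and we bound the second through Eq.~\eqref{IR}.

The matrices $X_jX_k+Y_jY_k$ have non-negative entries, hence non-negative averages. Using $(w_j-w_k)^2\le w_j^2+w_k^2$, we find
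\begin{align}
\En(W)&=2q\sum_kw_k^2x_k+2\sum_{j<k}(w_j-w_k)^2\Avg{X_jX_k+Y_jY_k}\nonumber\\
&\le2\sum_kw_k^2\Avg{\sigma_kX_k+\pi_kY_k}.
\label{EW}
\end{align}
As $\Avg{U_k}=-x_k$, the last average equals $(m-s_k)x_k+T_k$. The matrix $\sigma_k(1-Z_k)$ also has non-negative entries, so Eq.~\eqref{virial} implies $\lambda_kx_k\le m$. Together with $x_k\le1$ this gives $E_kx_k\le\sqrt2\,m$. Therefore
\begin{equation}
\En(W)\le2\left(\sqrt2\,m^2+5v^2\right)\sum_kE_k^{-3}.
\end{equation}

To compare $m$ with $M$, we introduce for $t>0$ the decreasing functions
\begin{equation}
\Phi(t)=\frac qt+\sum_k(\lambda_k^2+t^2)^{-1/2},\qquad
G(t)=\frac q{t^3}+\sum_k(\lambda_k^2+t^2)^{-3/2}.
\end{equation}
They satisfy $\Phi(M)=1$ and $\Phi'(t)=-tG(t)$. The function $t^3G(t)$ is non-decreasing, and
\begin{equation}
\frac{\Phi(t)^3}{4N^2}\le G(t)\le\frac{\Phi(t)}{t^2},
\label{holder}
\end{equation}
where the first inequality is H\"older's, with $q+n\le2N$. Dividing Eq.~\eqref{exact} by $m$ and inserting the bounds above, we get
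\begin{equation}
|1-\Phi(m)|\le3v^2G(m)+\left[\frac{(\sqrt2\,m^2+5v^2)\,G(m)}{mq}\right]^{1/2}.
\label{resid}
\end{equation}

\paragraph{Large condensate.}
Suppose first that $m^{3/2}\ge400\eta$. Then Eq.~\eqref{V} gives $\sqrt2\,m^2+5v^2\le4m^2$, and Eq.~\eqref{resid} becomes
\begin{equation}
|1-\Phi(m)|\le\eta\sqrt m\left[168\,G(m)+\frac2N\sqrt{G(m)}\right].
\end{equation}
By the upper bound in Eq.~\eqref{holder} and $m\le2N$, the right-hand side is at most $\frac{172}{400}\max\{1,\Phi(m)\}$. Hence $\Phi(m)\ge1/2$. The lower bound in Eq.~\eqref{holder} now gives $G(m)\ge1/(32N^2)$, so that
\begin{equation}
\left|\int_m^MtG(t)\,dt\right|=|1-\Phi(m)|\le180\,\eta\sqrt m\;G(m).
\label{key}
\end{equation}
The factor $G(m)$ on the right is essential. It measures the stiffness of the gap equation and can be very small near criticality, but it cancels against the left-hand side.

Indeed, if $M\le m$, the left-hand side is at least $G(m)(m^2-M^2)/2$. It follows that
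\begin{equation}
m^{3/2}-M^{3/2}\le\frac{m^2-M^2}{\sqrt m}\le360\,\eta .
\end{equation}
If $M>m$, we use $G(t)\ge(m/t)^3G(m)$ for $t\ge m$. The left-hand side is then at least $m^2G(m)(1-m/M)$, so $1-m/M\le180\,\eta\,m^{-3/2}<1/2$. Thus $M\le2m$ and
\begin{equation}
M^{3/2}-m^{3/2}\le\tfrac32M^{3/2}\left(1-\frac mM\right)\le800\,\eta .
\end{equation}

\paragraph{Small condensate.}
Suppose now that $m^{3/2}<400\eta$. It is enough to show that $M^{3/2}\le1200\eta$. If there is a $q'\in(q,N]$ with $m(q')^{3/2}=400N/\sqrt{q'}$, the previous case applies at $q'$. It gives $M(q)\le M(q')\le2m(q')$, and so $M^{3/2}\le2^{3/2}\cdot400\,\eta\le1200\,\eta$.

If there is no such $q'$, continuity gives $N^{3/2}\le m(N)^{3/2}<400\sqrt N$, that is, $N<400$. Then $M^{3/2}\le(2N)^{3/2}\le1200\sqrt N\le1200\,\eta$.

In all cases we have proved that
\begin{equation}
\left|m(q)^{3/2}-M(q)^{3/2}\right|\le\frac{1200\,N}{\sqrt q},\qquad 0<q\le N .
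\label{cond}
\end{equation}
Setting $q=\beta$ gives Eq.~\eqref{main} for the condensate.

\subsection{The mass of the fermionic excitations}

From here on $m$, $M$ and $\eta=N/\sqrt\beta$ refer to $q=\beta$. We first control the dependence of the Hartree mass on $q$. Differentiating the gap equation gives $M'(q)=1/[M(q)^2G]$, with $G$ evaluated at $M(q)$. There we have both $G\ge q/M(q)^3$ and $G\ge1/(4N^2)$. Taking the geometric mean of these bounds yields $\frac d{dq}M(q)^{3/2}\le3N/\sqrt q$. Since $\sqrt\beta-\sqrt{\beta-1}\le1/\sqrt\beta$, it follows that
\begin{equation}
0\le M^{3/2}-M(q)^{3/2}\le6\eta\qquad\text{for }\beta-1<q\le\beta .
\label{lip}
\end{equation}

\paragraph{Harmonic fermions.}
Because $m(q)$ is increasing, Eq.~\eqref{Delta} gives $\Delta_h\le m$. For a lower bound, Eqs.~\eqref{cond} and \eqref{lip} give $m(q)^{3/2}\ge M^{3/2}-\rho(q)$, with $\rho(q)=6\eta+1200N/\sqrt q$. This implies $m(q)\ge M-\rho(q)/\sqrt M$. The integral of $\rho$ over $(\beta-1,\beta)$ is at most $2406\eta$, even for $\beta=1$. Using the tangent to the convex function $t^{3/2}$ at $t=M$, we obtain
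\begin{equation}
M^{3/2}-3609\,\eta\le\Delta_h^{3/2}\le M^{3/2}+1200\,\eta .
\label{harm}
\end{equation}

\paragraph{Non-harmonic fermions.}
Equation~\eqref{add} gives $\mu_k\ge m^{(k)}(\beta)$. Let $t$ be the Hartree mass of the system without the spin $k$, at $q=\beta$. Equation~\eqref{gapeq} shows that $t=M(q_*)$, where
\begin{equation}
q_*=\beta-\frac t{\sqrt{\lambda_k^2+t^2}}\in(\beta-1,\beta).
\end{equation}
Applying Eq.~\eqref{cond} to that system, and then Eq.~\eqref{lip}, gives $\mu_k^{3/2}\ge M^{3/2}-1206\,\eta$.

For the upper bound we use $-f^{(k)}\le\Avg{H^{(k)}}$. By Eq.~\eqref{cavity2},
\begin{equation}
\Delta_k-1\le E_k(1-2\nu_k)-s_kx_k+T_k\le E_k+|T_k| .
\end{equation}
We square this inequality and use both bounds in Eq.~\eqref{T}, followed by Eq.~\eqref{V}. The result is $\mu_k^2\le m^2+26v^2\le m^2+1456\,\eta\sqrt m$. Concavity of $t^{3/4}$ gives $\mu_k^{3/2}\le m^{3/2}+1092\,\eta$, and hence
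\begin{equation}
M^{3/2}-1206\,\eta\le\mu_k^{3/2}\le M^{3/2}+2292\,\eta .
\label{nonharm}
\end{equation}

Since $\Delta_k\ge\mu_k$, Eqs.~\eqref{Delta}, \eqref{harm} and \eqref{nonharm} also bound $\Delta$ on both sides. \emph{This completes the proof of Eq.~\eqref{main}, with $C=4000$.} In the original units it implies, for $\mathcal M=m,\Delta,\mu_k$,
\begin{equation}
|\mathcal M-M|\le\min\left\{C\sqrt{\frac gM}\,\frac g{\sqrt{N\beta}},\ \ \frac{C^{2/3}g}{(N\beta)^{1/3}}\right\}.
\label{cor}
\end{equation}
In particular, the exact one-fermion energies~\eqref{disp} follow a relativistic dispersion relation whose mass is the mass of the network, up to this error.

\subsection{How the topology of networks controls the spectrum and the corrections}

On a connected network $\beta_0=1$ and $\beta_1=N_1-N_0+1$. The vacuum mass is therefore $M_0$ on trees and $M_1$ on networks with at least two independent cycles. When $\beta$ is proportional to $N$, as in Barab\'asi--Albert networks with at least two links per new node, we have $M\ge g\beta/N$ and the error in Eq.~\eqref{cor} is $O(g/N)$. On trees it is $O(g/\sqrt N)$ whenever $M/g$ stays bounded below.

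\paragraph{The full spectral gap.}
Let $\omega$ be the gap of $H(\beta)$, that is, the lowest excitation energy inside a vacuum sector. The gap of $\mathcal H$ above its ground space is $\Omega=\min\{\Delta,\omega\}$.

We use $\delta Z\,\Psi$ as a trial state. The first line of Eq.~\eqref{EW} with $w_k=1$ gives $\En(Z)=2\beta\Avg X$. The identity $\Avg{\pi\,\delta Z}=\ii\Avg X$ gives $\Avg{(\delta Z)^2}\ge\Avg X^2/V$. Together with Eq.~\eqref{V},
\begin{equation}
\omega\le\frac{2\beta V}{m-\beta}\le104\,N\sqrt{\frac\beta m}\qquad\text{if }m\ge2\beta .
\label{pion}
\end{equation}
In the original units this reads $\omega^2\le104^2(g^2/m)(g\beta/N)$. It is a one-sided analogue of the Gell-Mann--Oakes--Renner relation \cite{GMOR}: the squared energy of the neutral mode is bounded by a multiple of the topological bare mass $g\beta/N$.

Recall that $\Delta\le m$. If $m\ge2\beta$, then $\Omega^3\le m\omega^2\le104^2N^2\beta$. If $m<2\beta$, then $\Omega\le2\beta$. In both cases $\Omega\le23(N^2\beta)^{1/3}$.

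For the lower bound, Eqs.~\eqref{HF}, \eqref{add} and \eqref{Delta} give $\Delta\ge\beta-1/2\ge\beta/2$. Theorem~1 of Ref.~\cite{BGLW}, with the axes relabeled, states that the two lowest eigenvalues of $H'-hX$ differ by at least $2h$ for $h>0$. Hence $\omega\ge2\beta$. Restoring the units, \emph{we obtain Eq.~\eqref{dich}}.

Along any sequence of networks at fixed $g$, the theory is thus uniformly gapped if and only if $\beta/N$ stays bounded below. On large trees the fermions can be massive, but the neutral gap then closes.

\paragraph{Optimality of the rate.}
Fix any network and let $g\to\infty$. In our units all $\lambda_k$ tend to zero, and $M$ and $\Delta_h$ are continuous in this limit. We therefore set $\lambda_k=0$, so that $M(q)=q+n$ and $M\ge N/2$. Equations~\eqref{HF} and \eqref{Delta} immediately give $M-\Delta_h\ge1/2$.

Suppose in addition that $\beta\le N/4$, so that $n\ge N/4$. By Eq.~\eqref{cond}, the deficit $\zeta(q)=M(q)-m(q)=n-\Avg X$ satisfies $0\le\zeta(q)\le2400\sqrt{N/q}$. The ground state is permutation symmetric, and on symmetric states $X^2+Y^2+Z^2=n(n+2)$. This gives
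\begin{equation}
f(q)=\frac{q^2}2+q\,[n-\zeta(q)]+\frac{n(n+2)}2-\frac{\Avg{Z^2}}2,\qquad f(0)\ge\frac{n(n+2)-1}2 .
\end{equation}
Comparing with $f(\beta)=f(0)+\int_0^\beta m(q)\,dq$, we find at $q=\beta$
\begin{equation}
\Avg{Z^2}\le1+2\int_0^\beta\zeta(q)\,dq\le10^4\sqrt{N\beta}.
\end{equation}

Writing $\zeta=\zeta(\beta)$, we also have $\Avg{Y^2}\le n(n+2)-\Avg X^2\le2n(\zeta+1)$. The uncertainty relation $\Avg{Y^2}\Avg{Z^2}\ge\Avg X^2$ then gives
\begin{equation}
(n-\zeta)^2\le2\cdot10^4\,n\,(\zeta+1)\sqrt{N\beta}.
\end{equation}
Considering separately $\zeta\le n/2$ and $\zeta>n/2$, we get $\zeta+1\ge c'\sqrt{N/\beta}$ for an absolute constant $c'>0$.

Since $M-\Delta_h\ge\max\{\zeta,1/2\}$, the difference $M-\Delta_h$ is at least an absolute multiple of $\sqrt{N/\beta}$. For $\beta>N/4$ this already follows from $M-\Delta_h\ge1/2$. Finally, $\Delta\le\Delta_h$ and $M\ge N/2$. We conclude that there is an absolute $c>0$ such that, \emph{on every network and for all sufficiently large $g$},
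\begin{equation}
M^{3/2}-\Delta^{3/2}\ge c\,\frac{g^{3/2}}{\sqrt{N\beta}} .
\label{sharp}
\end{equation}
The dependence of Eq.~\eqref{main} on the size and on the Betti numbers is therefore optimal.

\section{The exact mass of higher-order networks}
\label{sec:higher}

In this Section we extend the results to simplicial complexes of any dimension. We then use a single simplex to show that the power $3/2$ cannot be lowered.

\subsection{Higher-order Dirac operator and the mass of simplicial complexes}

Consider a finite weighted simplicial complex with at least one link, with $N_j$ simplices of dimension $j$ and $N=\sum_jN_j$. The Dirac operator is the sum of the weighted coboundary operator and its adjoint. The matrix $\bm\gamma_0$ equals $\epsilon(-1)^j$ on $j$-cochains, $\bm\gamma_5=\operatorname{sgn}\mathbf D$, and the Hamiltonian is again given by Eq.~\eqref{Ham}.

Section~\ref{sec:simple} used only that $\mathbf D$ is Hermitian and anticommutes with $\bm\gamma_0$, together with the dimensions of the even and odd parts of its kernel. By Hodge theory these dimensions are now
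\begin{equation}
\beta_+=\sum_{j\ \mathrm{even}}\beta_j\ge1,\qquad\beta_-=\sum_{j\ \mathrm{odd}}\beta_j .
\end{equation}
The whole derivation therefore applies with $\beta_0,\beta_1$ replaced by $\beta_+,\beta_-$, and with $\beta=\max(\beta_+,\beta_-)$. In particular \emph{Eqs.~\eqref{main}, \eqref{dich} and \eqref{sharp} hold on every such complex, with constants independent of its dimension.}

The Euler characteristic $\chi=\beta_+-\beta_-$ decides between the masses $M_0=M(\beta_+)$ and $M_1=M(\beta_-)$ of Ref.~\cite{B23}. For $\chi>0$ the vacuum is unique and has mass $M_0$. For $\chi<0$ it is unique and has mass $M_1$. For $\chi=0$ it is doubly degenerate and the two masses coincide.

\subsection{The mass of a simplex at the critical coupling}

Take the unweighted complex formed by a simplex on $r$ nodes and all its faces. If the empty simplex is included, the coboundary operator is exterior multiplication by the vector $(1,\dots,1)$, whose anticommutator with its adjoint equals $r$. Removing the empty simplex only turns the constant node vector into a harmonic mode. Hence $N=2^r-1$, $\beta=1$, $n=(N-1)/2$, and all $\lambda_k$ equal $\sqrt r$.

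We choose the critical coupling $g=N/\sum_k\lambda_k^{-1}$. In units of $g/N$ this means $\lambda_k=n$. The gap equation gives
\begin{equation}
\frac1M=1-\left(1+\frac{M^2}{n^2}\right)^{-1/2}\le\frac{M^2}{2n^2},\qquad\text{so}\qquad M\ge(2n^2)^{1/3}.
\end{equation}

For $q>0$ the ground state is permutation symmetric, and on symmetric states
\begin{equation}
H(q)=\tfrac12(n-Z)^2-qX-\frac{q^2}2-n^2-n .
\end{equation}
The state with $Z=n$ shows that $f(0)\ge n^2+n$. At $q=1$ put $t=n-\Avg Z\ge0$. From $\Avg X^2+\Avg Z^2\le n^2$ we have $\Avg X\le\sqrt{2nt}$, and therefore
\begin{equation}
\Delta\le f(1)-f(0)\le\frac12+\max_{t\ge0}\left(\sqrt{2nt}-\frac{t^2}2\right)=\frac12+\frac34(2n^2)^{1/3}\le\frac12+\frac34M .
\end{equation}

In the original units $M$ is at least of order $gN^{-1/3}$, and for large $r$ the exact gap is smaller than $M$ by a fixed fraction. For every $p>0$, the difference $M^p-\Delta^p$ is thus at least of order $g^pN^{-p/3}$. Consequently \emph{no bound $|\Delta^p-M^p|\le C_p\,g^p/\sqrt{N\beta}$ can hold on all complexes if $0<p<3/2$}. The same example shows that the uniform order $N^{-1/3}$ in Eq.~\eqref{cor} is attained.

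\section{Conclusions}
\label{sec:concl}

We have shown that the mass of a network, introduced as a Hartree order parameter, is a spectral property of the interacting quantum theory. Up to an error that vanishes uniformly over all large weighted networks and simplicial complexes, it equals the condensate, the fermion gap and the mass in the dispersion relation. For the fermion gap the error bound is optimal up to its constant.

Topology enters in three ways. The sign of the Euler characteristic selects one of the two previously proposed masses. The larger Betti sum sets the size of the quantum corrections. Its ratio to the number of simplices decides whether the whole spectrum remains gapped.

Several questions remain open. Our constants are crude, so the bounds are numerically informative only for very large networks. We have not proved a lower bound matching Eq.~\eqref{pion} when $\beta\ll N$, which would give a two-sided Gell-Mann--Oakes--Renner relation. Finally, our results concern zero temperature and the infinite-range interaction of Ref.~\cite{B23}. It would be interesting to know which of them survive for a local interaction, or when the network evolves together with the field.

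\section*{Data Availability}
This work is analytical and uses no data or code.

\end{document}
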